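\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notations}[thm]{Notations}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Dinf}{\mathcal{D}^\infty}
\newcommand{\ER}{\mathcal{E}^{\mathbf{R}}}
\newcommand{\hp}{\mathbin{\#_h}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\MS}{SS}

\title{\large\bf Invertibility and characteristic varieties for differential operators of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
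\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification.} Primary 32C38; Secondary 35A27, 35R50, 32W25, 32U05.}}

\begin{abstract}
We prove that a holomorphic microlocal operator of infinite order is invertible only if the reciprocal of its symbol is a symbol. This is the converse to Aoki's invertibility theorem. It follows that, for every scalar differential operator of infinite order, the microsupport of the solution complex is the asymptotic cone of the zeros of the total symbol. We also show that Sato's ring $\Dinf$ has no zero divisors and that its only units are functions.
\end{abstract}

\tableofcontents

\section{Introduction}
In this article we compute the characteristic variety of an arbitrary scalar differential operator of infinite order from its symbol.

Let $X$ be a complex manifold of dimension $n\geqslant 1$. A \emph{differential operator of infinite order} is given in coordinates by a series $P=\sum_\alpha a_\alpha(x)\partial^\alpha$ whose \emph{total symbol} $p(x,\xi)=\sum_\alpha a_\alpha(x)\xi^\alpha$ is holomorphic, and is $O(e^{\varepsilon|\xi|})$ for every $\varepsilon>0$, locally uniformly in $x$. These operators form Sato's sheaf of rings $\Dinf_X$, which acts on $\OO_X$ \cite{SKK73}. Such an operator has no principal symbol. There are instead three closed conic subsets of $T^*X$ which could be called its characteristic variety.
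\begin{itemize}
\item[$\star$] The set $\Ch(P)$ of points at which $P$ is not invertible in the ring $\ER_X$ of holomorphic microlocal operators.
\item[$\star$] The microsupport $\MS(\Sol P)$ of the solution complex $\Sol P:=[\OO_X\xrightarrow{P}\OO_X]$. This records the codirections in which existence or analytic continuation of solutions fails.\footnote{We identify a complex covector $\xi$ with the real covector $\re(\xi\cdot dx)$.}
\item[$\star$] The asymptotic cone of the zeros of the symbol,
\begin{equation}\label{eq:char}
\Char(P):=\Big\{\lim_{k\to\infty}(x_k,t_k\xi_k)\ :\ p(x_k,\xi_k)=0,\ t_k>0,\ t_k\to0\Big\}.
\end{equation}
\end{itemize}
Only the third can be read off from the coefficients. For operators of finite order all three are the usual characteristic variety. The first two are compared by the methods of Kashiwara--Schapira \cite{KS79,KS85,KS90}, which are insensitive to the order. A recent account of these notions, motivated by Sato's differential equations for theta functions, is given by Kapranov \cite[\S1.2]{Kap}.

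The known link with the third set is the \emph{invertibility theorem} of Aoki \cite{Ao82,Ao83,Ao86}: a section of $\ER_X$ is invertible if the reciprocal of its symbol is again a symbol. It gives
\begin{equation}\label{eq:aoki}
\Ch(P)\subseteq\Char(P).
\end{equation}
Aoki used this to continue solutions across non-characteristic boundaries \cite{Ao88}, extending work of Kiselman \cite{Kis} and S\'ebbar \cite{Seb} on constant coefficients. He also proved that the characteristic set defined by the symbol is invariant under quantized contact transformations \cite{Ao90}. When $P$ has constant coefficients, the symbol of a product $QP$ is the product of the symbols, so the converse to the invertibility theorem is immediate. For variable coefficients the converse, and with it the question of equality in \eqref{eq:aoki}, has to the best of my knowledge remained open. We settle both, in every dimension and with no restriction on the growth of the symbol.

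The difficulty is that composition is far from multiplication of symbols. For symbols $e^f$ and $e^g$, the first correction is a factor $\exp(\partial_\xi f\cdot\partial_xg)$, which may be unbounded once $f$ and $g$ grow faster than $|\xi|^{1/2}$. Aoki's exponential calculus controls these corrections, but it starts from symbols without zeros. For the converse one must show that zeros, whose multiplicities may be almost as large as $|\xi|$, cannot cancel under composition. There is no formal reason for this: the statement is false for matrices, and for non-local operators (Remark \ref{rmk:sharp}).

Our approach is to evaluate a composite only at well-chosen points. Where $\log|p|$ is touched from above by a flat paraboloid, $p$ behaves like the exponential of a linear form, and such exponentials can be composed exactly. This is in the spirit of the Wiman--Valiron method, in Macintyre's version \cite{Mac}. To see that most points are of this kind we slide paraboloids, as in the Alexandrov--Bakelman--Pucci estimate \cite{CC,Sav}. We also borrow the shift of a contour through a critical point from analytic microlocal analysis \cite{Sj}, and an iteration over shrinking balls from elliptic regularity theory \cite{CC}.

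\subsection{The contents of this article.}
\emph{In \S\ref{sec:sub}} we collect the potential theory that we need.

\emph{In \S\ref{subsec:leibniz} and \S\ref{subsec:contact}} we study the Leibniz product $p\hp q$ of two entire functions, which depends on a parameter $h>0$. When $h\log|p|$ and $h\log|q|$ are small, we compute it at many points up to a factor close to $1$ (Proposition \ref{prop:match}).

\emph{In \S\ref{subsec:add} and \S\ref{subsec:factors}} we show that the divisor of $p\hp q$ is asymptotically the sum of the divisors of $p$ and $q$ (Theorem \ref{thm:add}). The error is small compared with the mass of these divisors, however small that mass is compared with the growth of $p$ and $q$. This allows us to iterate, and to conclude that the factors of a zero-free product are zero-free (Theorem \ref{thm:core}).

\emph{In \S\ref{subsec:symbols}--\ref{subsec:converse}} we deduce the main result, Theorem \ref{thm:converse}. For a germ $P$ of $\ER_X$ off the zero section, with symbol $p$,
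\begin{equation}
P\text{ has a left or a right inverse}\quad\Longleftrightarrow\quad 1/p\text{ is a symbol}.
\end{equation}

\emph{In \S\ref{subsec:domain}} we prove that a nonzero differential operator of infinite order is not a zero divisor in $\ER_X$. In particular the stalks of $\Dinf_X$ are domains (Theorem \ref{thm:domain}).

\emph{In \S\ref{subsec:char}} we obtain, for all sections $P,Q$ of $\Dinf_X$, the identities
\begin{equation}
\MS(\Sol P)=\Ch(P)=\Char(P),\qquad \Char(PQ)=\Char(P)\cup\Char(Q).
\end{equation}
This is Theorem \ref{thm:char}.

\emph{In \S\ref{subsec:SKK}} we show that the microsupport of $\Sol P$ detects whether $P$ has finite order, and we determine the units of $\Dinf_X$. Appendix \ref{app} recalls the comparison of $\MS(\Sol P)$ with $\Ch(P)$.

\section{Subharmonic functions of quadratic growth}\label{sec:sub}
\begin{notations}
We write points of $\CC^{2n}=\RR^d$, $d=4n$, as $z=(x,\xi)$, and $a\cdot b$ denotes the complex bilinear pairing. Open Euclidean balls are written $B(z,r)$, and $B_r:=B(0,r)$. The Lebesgue measure of a set $E$ is $|E|$, and $\av_E$ is the average over $E$. The letters $C,c$ denote positive constants, which depend only on $n$ unless we say otherwise. Subharmonic functions are not identically $-\infty$. For a holomorphic function $p\not\equiv0$ we put $\mu_p:=\Delta\log|p|$, a positive measure carried by the zeros of $p$. For $u\in L^1_{\mathrm{loc}}(\RR^d)$ we put
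\begin{equation}
[u]:=\sup_{r\geqslant1}\ r^{-2}\av_{B_r}|u|.
\end{equation}
\end{notations}

\begin{lem}\label{lem:standard}
\begin{enumerate}[(i)]
\item If $u$ is subharmonic on $B_R$ and $r<R$, then each of $\sup_{B_r}u$, $\Delta u(B_r)$ and $\int_{B_r}|\nabla u|$ is at most $C_{r,R}\int_{B_R}|u|$. If $u$ is subharmonic on $\RR^d$, then $u(z)\leqslant C[u](1+|z|^2)$.
\item Let $u_k$ be subharmonic on a connected open set $\Omega$ and locally uniformly bounded above. Then either $u_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $u$. Along such a subsequence, $\limsup\sup_Ku_k\leqslant\sup_Ku$ for all compact $K\subseteq\Omega$.
\item In (ii), suppose that $\limsup\sup_Ku_k\leqslant0$ for all compact $K$, and that $\liminf\sup_{K_0}u_k\geqslant0$ for one compact $K_0$. Then $u_k\to0$ in $L^1_{\mathrm{loc}}(\Omega)$.
\item If $p\not\equiv0$ is entire and $p(z)=0$, then $\mu_p(B(z,r))\geqslant cr^{d-2}$ for all $r>0$.
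\end{enumerate}
\end{lem}
\begin{proof}
(i): Use the sub-mean value inequality, integration of $\Delta u$ against a cutoff function, and the Riesz decomposition, respectively. For the last assertion, average over $B(z,1+|z|)$. (ii): This is \cite[Theorem 4.1.9]{Hor}. (iii): By (ii), every subsequence has a further subsequence with a limit $u\leqslant0$ which takes the value $0$ on $K_0$. The maximum principle gives $u=0$. (iv): This is Lelong's lower bound for the area of a hypersurface \cite[III.5]{Dem}.
\end{proof}

We write $G(z)=-c_d|z|^{2-d}$ for the fundamental solution of $\Delta$. The next Lemma says that the mass of the zeros controls $\log|p|$ up to a pluriharmonic function.

\begin{lem}\label{lem:ddc}
Let $p\not\equiv0$ be entire and let $m>0$ satisfy $\mu_p(B_1)\leqslant m$. Then there is a holomorphic function $F$ on $B_{1/2}$ with $\int_{B_{1/2}}\big|\log|p|-\re F\big|\leqslant Cm$.
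\end{lem}
\begin{proof}
On $B_1$ write $\log|p|=U+H$, where $U:=G*(\mu_p|_{B_1})$ and $H$ is harmonic. Then $\int_{B_1}|U|\leqslant Cm$. The current $i\partial\bar\partial\log|p|$ is positive, so its coefficients are measures of mass at most $Cm$ on $B_1$. The coefficients of $i\partial\bar\partial H$ are harmonic, so they are unchanged by convolution with a radial mollifier. Hence their derivatives of order $j$ are bounded by $C_jm$ on $B_{3/4}$, for each $j\geqslant0$.

The operator $i\partial\bar\partial$ maps the Fr\'echet space $C^\infty(B_{3/4},\RR)$ onto the Fr\'echet space of smooth closed real $(1,1)$-forms. By the open mapping theorem there is $\psi$ with $i\partial\bar\partial\psi=i\partial\bar\partial H$ and $\sup_{B_{1/2}}|\psi|\leqslant Cm$. Now $H-\psi$ is pluriharmonic, so it has the form $\re F$.
\end{proof}

\begin{lem}\label{lem:affine}
Let $u$ be subharmonic on $\RR^d$ with $[u]\leqslant\delta$. Let $|z_0|\leqslant1$ and $0<\rho\leqslant1/2$, and assume that
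\begin{equation}
\Delta u(B(z_0,r))\leqslant\delta r^{d+1}\qquad\text{for }\rho\leqslant r\leqslant1.
\end{equation}
Then there is an affine function $\ell$ with $\av_{B(z_0,r)}|u-\ell|\leqslant C\delta r^2$ for all $r\geqslant\rho$. The constant $C$ is independent of $\rho$.
\end{lem}
\begin{proof}
Translation by $z_0$ changes $[u]$ by a bounded factor, so we may take $z_0=0$. Put $\mu:=\Delta u|_{B_1}$. Summing over dyadic annuli gives
\begin{equation}\label{eq:dini}
\int\max(|y|,\rho)^{-d}\,d\mu(y)\leqslant C\delta.
\end{equation}
On $B_1$ we have $u=H+G*\mu$, where $H$ is harmonic and $\int_{B_1}|H|\leqslant C\delta$. For $|y|\geqslant\rho$ let $T_y$ be the first-order Taylor polynomial of $G(\cdot-y)$ at $0$, and for $|y|<\rho$ put $T_y:=0$. We claim that for $r\geqslant\rho$,
\begin{equation}\label{eq:kernel}
\av_{B_r}|G(\cdot-y)-T_y|\leqslant Cr^2\max(|y|,\rho)^{-d}.
\end{equation}
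If $|y|\geqslant2r$, this is Taylor's formula. If $\rho\leqslant|y|<2r$, the left side is at most $C(r^{2-d}+|y|^{2-d}+r|y|^{1-d})$. If $|y|<\rho$, it is at most $Cr^{2-d}$. This proves \eqref{eq:kernel}.

Let $\ell$ be the sum of $\int T_y\,d\mu(y)$ and the first-order Taylor polynomial of $H$ at $0$. For $\rho\leqslant r\leqslant1/2$ the desired bound follows from \eqref{eq:dini}, \eqref{eq:kernel} and the interior estimates for $H$. The coefficients of $\ell$ are $O(\delta)$ by \eqref{eq:dini}, so for $r\geqslant1/2$ it follows from $[u]\leqslant\delta$.
\end{proof}

\section{Zeros of the Leibniz product}\label{sec:zeros}
\subsection{An integral formula}\label{subsec:leibniz}
In this section we assume that
\begin{itemize}
\item[$\star$] $p$ and $q$ are nonzero entire functions of exponential type on $\CC^{2n}$, and $h>0$.
\end{itemize}
The hypothesis on the type only serves to make the series and integrals converge absolutely. No estimate will depend on it.

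\begin{defn}
\begin{enumerate}[(i)]
\item The \emph{Leibniz product} is
\begin{equation}
p\hp q:=\sum_{\alpha\in\mathbf N^n}\frac{h^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha p\ \partial_x^\alpha q.
\end{equation}
\item We put $u_p:=h\log|p|$. Where $p\neq0$ we put $\lambda_p=(\alpha_p,\beta_p):=h(\partial_xp,\partial_\xi p)/p$, so that the differential of $u_p$ is $y\mapsto\re(\lambda_p\cdot y)$.
\item The triple $(p,q,h)$ is called \emph{$\delta$-small} if $[u_p]\leqslant\delta$ and $[u_q]\leqslant\delta$.
\end{enumerate}
\end{defn}

Let $d\nu_h(t):=(\pi h)^{-n}e^{-|t|^2/h}\,dt$ be the Gaussian probability measure on $\CC^n$.

\begin{lem}\label{lem:shift}
\begin{enumerate}[(i)]
\item For all $v,w\in\CC^n$,
\begin{multline}\label{eq:shift}
(p\hp q)(x,\xi)=e^{-v\cdot w/h}\int\Big(p(x,\xi+v+\bar t)\,e^{-w\cdot\bar t/h}\Big)\\
\times\Big(q(x+w+t,\xi)\,e^{-v\cdot t/h}\Big)\,d\nu_h(t).
\end{multline}
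\item Let $\lambda=(\alpha,\beta)$ and $\lambda'=(\alpha',\beta')$ belong to $\CC^{2n}$. Put $y:=(\beta,-\alpha')$, $\tilde p(z):=p(z)e^{-\lambda\cdot z/h}$ and $\tilde q(z):=q(y+z)e^{-\lambda'\cdot z/h}$. Then
\begin{equation}
(p\hp q)\big((0,-\alpha')+z\big)=e^{((\lambda+\lambda')\cdot z-\alpha'\cdot\beta)/h}\,(\tilde p\hp\tilde q)(z).
\end{equation}
\item The product commutes with translations, and for $r>0$ one has $(p\hp q)(r\,\cdot)=p(r\,\cdot)\mathbin{\#_{h/r^2}}q(r\,\cdot)$. Interchanging $x$ and $\xi$ reverses the order of the factors.
\end{enumerate}
\end{lem}
\begin{proof}
(i): For $v=w=0$, expand in Taylor series and use $\int\bar t^\alpha t^\beta d\nu_h=\delta_{\alpha\beta}\,\alpha!\,h^{|\alpha|}$. In general the right side equals
\[
(\pi h)^{-n}\int p(x,\xi+\bar t+v)\,q(x+t+w,\xi)\,e^{-(\bar t+v)\cdot(t+w)/h}\,dt.
\]
This is an entire function of $(v,w)$. By translation invariance of $dt$ it is constant on the maximal totally real subspace $\{v=\bar w\}$, so it is constant.

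(ii): Apply (i) at the point $(0,-\alpha')+z$ with $v=\alpha'$ and $w=\beta$. The two brackets become $\tilde p(x,\xi+\bar t)e^{\lambda\cdot z/h}$ and $\tilde q(x+t,\xi)e^{\lambda'\cdot z/h}$.

(iii): This is immediate from the definition.
\end{proof}

\subsection{Contact sets}\label{subsec:contact}
\begin{lem}\label{lem:contact}
Suppose that $[u_p]\leqslant\varepsilon^2$, where $\varepsilon>0$ is sufficiently small in terms of $n$. Let $\Gamma_p$ be the set of $z\in B_1$ such that $p(z)\neq0$ and
\begin{equation}\label{eq:touch}
u_p(z+y)\leqslant u_p(z)+\re(\lambda_p(z)\cdot y)+\varepsilon|y|^2\qquad\text{for all }y\in\CC^{2n}.
\end{equation}
Then:
\begin{enumerate}[(i)]
\item $|B_1\setminus\Gamma_p|\leqslant C\varepsilon^{1/(d+2)}$.
\item For $z,z'\in\Gamma_p$ one has $|\lambda_p(z)|\leqslant C\varepsilon$ and $|\lambda_p(z)-\lambda_p(z')|\leqslant C\varepsilon|z-z'|$.
\end{enumerate}
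\end{lem}
\begin{proof}
Put $U:=u_p/\varepsilon$, so that $[U]\leqslant\varepsilon$. The set $\Gamma_p$ is closed in $B_1\cap\{p\neq0\}$, and $U$ is harmonic on $\{p\neq0\}$.

(i): Put $\rho:=\varepsilon^{1/(d+2)}$ and let $a\in B_1$. We have $\av_{B(a,\rho)}|U|\leqslant C\varepsilon\rho^{-d}=C\rho^2$. Therefore the upper semicontinuous function $U(z)-|z-a|^2$ is at least $-C\rho^2$ somewhere. By Lemma \ref{lem:standard}(i) it is everywhere at most $C\varepsilon-|z-a|^2/2$. Hence it attains its maximum at a point $z$ with $p(z)\neq0$ and $|z-a|\leqslant C_0\rho$. At this point $\nabla U(z)=2(z-a)$, and maximality is exactly \eqref{eq:touch}.

It follows that the image of $\Gamma_p$ under the smooth map $z\mapsto z-\frac12\nabla U(z)$ contains $B_{1-C_0\rho}$. On $\Gamma_p$ the derivative $I-\frac12D^2U$ of this map is positive semidefinite, by \eqref{eq:touch}. Its trace is $d$, because $U$ is harmonic there. So its determinant lies in $[0,1]$, and the area formula gives $|\Gamma_p|\geqslant|B_{1-C_0\rho}|$.

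(ii): For $z\in\Gamma_p$ put
\[
W_z(y):=U(z)+\langle\nabla U(z),y-z\rangle+|y-z|^2-U(y)\geqslant0.
\]
The sub-mean value inequality for $U$ gives $\av_{B(z,r)}W_z\leqslant r^2$ for all $r>0$. We will use that an affine function $\ell$ satisfies $|\nabla\ell|\leqslant Cr^{-1}\av_{B(z,r)}|\ell|$. Taking $r=1$ and $\ell=W_z+U-|\cdot-z|^2$ gives $|\nabla U(z)|\leqslant C$. Next take $r=|z-z'|$ and $\ell=W_z-W_{z'}$, whose gradient is $\nabla U(z)-\nabla U(z')-2(z-z')$. Since $B(z,r)\subseteq B(z',2r)$, we have $\av_{B(z,r)}|\ell|\leqslant Cr^2$. Hence $|\nabla U(z)-\nabla U(z')|\leqslant Cr$.
\end{proof}

To use \eqref{eq:shift} we need a contact point of $p$ and a contact point of $q$ whose relative position is prescribed by their gradients. The next Proposition finds such a pair inside any two sets of large measure.

\begin{prop}\label{prop:match}
For every $\kappa\in(0,1/2]$ there is $\delta>0$ with the following property. Let $(p,q,h)$ be $\delta$-small, let $D\subseteq B_1$ be a ball of radius at least $\kappa$, and let $E_1,E_2\subseteq D$ be Borel sets of measure at least $\frac34|D|$. Then there are $z=(x,\xi)$ and $v,w\in\CC^n$ with $|v|,|w|\leqslant\kappa$ such that:
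\begin{enumerate}[(i)]
\item $z_1:=(x,\xi+v)\in E_1$, $z_2:=(x+w,\xi)\in E_2$, and $p(z_1)q(z_2)\neq0$;
\item $w=\beta_p(z_1)$ and $v=\alpha_q(z_2)$;
\item $(p\hp q)(z)=(1+\omega)\,p(z_1)\,q(z_2)\,e^{-v\cdot w/h}$ with $|\omega|\leqslant\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:contact} to $p$ and $q$ with $\varepsilon=\sqrt\delta$. Consider the maps
\[
S_1(y):=y+(\beta_p(y),0)\ \text{ on }\Gamma_p,\qquad S_2(y):=y+(0,\alpha_q(y))\ \text{ on }\Gamma_q.
\]
They move points by at most $C\varepsilon$, and they change distances by a factor between $1-C\varepsilon$ and $1+C\varepsilon$. So $S_1(E_1\cap\Gamma_p)$ and $S_2(E_2\cap\Gamma_q)$ lie in the $C\varepsilon$-neighbourhood of $D$, and each has measure at least $(1-C\varepsilon)^d(\frac34|D|-C\varepsilon^{1/(d+2)})$. For $\delta$ small in terms of $\kappa$ these two sets must meet, say $S_1(z_1)=S_2(z_2)$. Write $z_i=(x_i,\xi_i)$, put $z:=(x_1,\xi_2)$, and define $v,w$ by (ii). The equation $S_1(z_1)=S_2(z_2)$ says that $x_2=x_1+w$ and $\xi_1=\xi_2+v$. This gives (i), and $|v|,|w|\leqslant C\varepsilon$.

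Let $F_1(t)$ and $F_2(t)$ be the two brackets in \eqref{eq:shift}, divided by $p(z_1)$ and $q(z_2)$ respectively. By (ii) and \eqref{eq:touch} we have $|F_i(t)|\leqslant e^{\varepsilon|t|^2/h}$, so that $\int|F_i|^2d\nu_h\leqslant(1-2\varepsilon)^{-n}$. The $F_i$ are harmonic, so $\int F_i\,d\nu_h=F_i(0)=1$. By Cauchy--Schwarz,
\[
\Big|\int F_1F_2\,d\nu_h-1\Big|=\Big|\int(F_1-1)(F_2-1)\,d\nu_h\Big|\leqslant(1-2\varepsilon)^{-n}-1.
\]
This proves (iii).
\end{proof}

\subsection{Additivity of divisors}\label{subsec:add}
\begin{thm}\label{thm:add}
Let $(p_k,q_k,h_k)$ be $\delta_k$-small, where $\delta_k\to0$. Suppose that
\[
m_k:=\mu_{p_k}(B_1)+\mu_{q_k}(B_1)\geqslant m_*>0\qquad\text{for all }k.
\]
Then $s_k:=p_k\mathbin{\#_{h_k}}q_k$ is not identically zero for large $k$, and
\begin{equation}
\frac{\mu_{s_k}-\mu_{p_k}-\mu_{q_k}}{m_k}\longrightarrow0
\end{equation}
in the sense of distributions on $B_{1/8}$.
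\end{thm}
\begin{proof}
It is enough to prove this along a subsequence of any given subsequence. We drop the index $k$, which is always taken large. By Lemma \ref{lem:standard}(i),
\begin{equation}\label{eq:hm}
hm\leqslant C\delta\to0.
\end{equation}

\emph{Step 1: Separating off the phases.} By Lemma \ref{lem:ddc} we can write, on $B_{1/2}$,
\begin{equation}\label{eq:split}
\log|p|=h^{-1}\re f_1+a_1,\qquad\log|q|=h^{-1}\re f_2+a_2,
\end{equation}
with $f_i$ holomorphic, $a_i$ subharmonic and $\int_{B_{1/2}}|a_i|\leqslant Cm$. By Lemma \ref{lem:standard} we have $\int_{B_{1/3}}|\nabla a_i|\leqslant Cm$, and we may assume that $a_i/m$ converges in $L^1_{\mathrm{loc}}(B_{1/2})$ to a subharmonic function $b_i$. By \eqref{eq:hm} we have $\int_{B_{1/2}}|\re f_i|\leqslant C\delta$. Hence $\re f_i$, and the first and second derivatives of $f_i$, are $O(\delta)$ on $B_{1/3}$.

For $z=(x,\xi)\in B_{1/8}$ and $|v|,|w|\leqslant1/10$ put
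\begin{align*}
\Phi_z(v,w)&:=f_1(x,\xi+v)+f_2(x+w,\xi)-v\cdot w,\\
T_z(v,w)&:=\big(\partial_xf_2(x+w,\xi),\ \partial_\xi f_1(x,\xi+v)\big).
\end{align*}
The map $T_z$ has size and Lipschitz constant $O(\delta)$. So it has a unique fixed point $(v_z,w_z)=O(\delta)$. This is a critical point of $\Phi_z$, and it is holomorphic in $z$ by the implicit function theorem. Thus $\Psi(z):=\Phi_z(v_z,w_z)$ is holomorphic on $B_{1/8}$. Put
\[
g:=\log|s|-h^{-1}\re\Psi.
\]
We will show that $g/m\to b_1+b_2$. In Steps 2 and 3 we fix $\zeta\in B_{1/8}$, $\tau>0$, and $\rho>0$ with $\overline B(\zeta,3\rho)\subseteq B_{1/8}$.

\emph{Step 2: The upper bound.} Let $M_i$ be the maximum of $b_i$ on $\overline B(\zeta,3\rho)$. By Lemma \ref{lem:standard}(ii), $a_i\leqslant(M_i+\tau)m$ on this ball. We claim that for $z\in B(\zeta,\rho)$ and all $t\in\CC^n$,
\begin{equation}\label{eq:upperbracket}
\log\big|p(x,\xi+v_z+\bar t)e^{-w_z\cdot\bar t/h}\big|\leqslant\frac{\re f_1(x,\xi+v_z)}{h}+(M_1+\tau)m+\frac{C'\delta|t|^2}{h},
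\end{equation}
where $C'$ is independent of $k$, $z$ and $t$. For $|t|\leqslant\rho$ this follows from \eqref{eq:split} and Taylor's formula, because $w_z=\partial_\xi f_1(x,\xi+v_z)$. For $|t|\geqslant\rho$, the left side is at most $C\delta(1+|t|^2)/h$ by Lemma \ref{lem:standard}(i), while the first two terms on the right are $O(\delta/h)$ by \eqref{eq:hm}. So the claim holds with $C'$ depending on $\rho$, $\tau$ and $M_1$.

The other bracket in \eqref{eq:shift} satisfies the corresponding bound. Integrating, we obtain $g(z)\leqslant(M_1+M_2+2\tau)m-n\log(1-2C'\delta)$. Since $m\geqslant m_*$ and $\tau$ is arbitrary,
\begin{equation}\label{eq:upper}
\limsup_{k}\ \sup_{B(\zeta,\rho)}g/m\leqslant\max_{\overline B(\zeta,3\rho)}b_1+\max_{\overline B(\zeta,3\rho)}b_2.
\end{equation}

\emph{Step 3: The lower bound.} Suppose that $\zeta$ is a Lebesgue point of both $b_i$, at which they are finite. Take $\rho$ so small that $\av_D|b_i-b_i(\zeta)|<\tau/8$, where $D:=B(\zeta,\rho)$. By Chebyshev's inequality there is $\Lambda$, depending only on $\rho$ and $n$, such that the sets
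\[
E_i:=\{y\in D:\ a_i(y)\geqslant(b_i(\zeta)-\tau)m,\ \ |\nabla a_i(y)|\leqslant\Lambda m\}
\]
have measure at least $\frac34|D|$. Proposition \ref{prop:match}, with $\kappa=\rho$, provides $z\in B(\zeta,2\rho)$ and $v,w,z_1,z_2$. Differentiating \eqref{eq:split} and using part (ii) of that Proposition gives
\[
|w-\partial_\xi f_1(z_1)|\leqslant\Lambda hm,\qquad|v-\partial_xf_2(z_2)|\leqslant\Lambda hm.
\]
So $(v,w)$ is moved by at most $2\Lambda hm$ under the contraction $T_z$, and therefore $|(v,w)-(v_z,w_z)|\leqslant4\Lambda hm$. The function $\Phi_z$ is critical at $(v_z,w_z)$ and has bounded second derivatives, whence
\[
|\Phi_z(v,w)-\Psi(z)|\leqslant C(\Lambda hm)^2.
\]
By Proposition \ref{prop:match}(iii) we have $\log|s(z)|\geqslant h^{-1}\re\Phi_z(v,w)+a_1(z_1)+a_2(z_2)-2\rho$. In particular $s\not\equiv0$, and
\[
g(z)/m\geqslant b_1(\zeta)+b_2(\zeta)-2\tau-2\rho/m_*-C\Lambda^2hm.
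\]
The last term tends to zero by \eqref{eq:hm}. Hence
\begin{equation}\label{eq:lower}
\liminf_k\ \sup_{\overline B(\zeta,2\rho)}g/m\geqslant b_1(\zeta)+b_2(\zeta)-2\tau-2\rho/m_*.
\end{equation}

\emph{Step 4: Passing to the limit.} By \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:standard}(ii), a subsequence of $g/m$ converges in $L^1_{\mathrm{loc}}(B_{1/8})$ to a subharmonic function $b$. Letting $\rho\to0$ in \eqref{eq:upper}, and using upper semicontinuity of the $b_i$, gives $b\leqslant b_1+b_2$. By Lemma \ref{lem:standard}(ii) the left side of \eqref{eq:lower} is at most $\max_{\overline B(\zeta,2\rho)}b$. Letting $\rho\to0$ and then $\tau\to0$ gives $b\geqslant b_1+b_2$ almost everywhere. Thus $(g-a_1-a_2)/m\to0$ in $L^1_{\mathrm{loc}}(B_{1/8})$, and we conclude by applying $\Delta$.
\end{proof}

\begin{cor}\label{cor:decay}
For every $\eta>0$ there is $\delta(\eta)>0$ with the following property. If $(p,q,h)$ is $\delta(\eta)$-small and $p\hp q$ has no zeros in $B_1$, then
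\begin{equation}
(\mu_p+\mu_q)(B_{1/16})\leqslant\eta\,(\mu_p+\mu_q)(B_1).
\end{equation}
\end{cor}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta_k\to0$. Each $p_kq_k$ has a zero in $B_{1/16}$, so $m_k\geqslant c$ by Lemma \ref{lem:standard}(iv). Since $\mu_{s_k}=0$ on $B_1$, Theorem \ref{thm:add} gives $(\mu_{p_k}+\mu_{q_k})(B_{1/16})/m_k\to0$, a contradiction.
\end{proof}

\subsection{The factors of a zero-free product}\label{subsec:factors}
\begin{thm}\label{thm:core}
There is $\delta_0>0$, depending only on $n$, with the following property. If $(p,q,h)$ is $\delta_0$-small and $p\hp q$ has no zeros in $B_2$, then $p(0)\neq0$ and $q(0)\neq0$.
\end{thm}
We will apply Corollary \ref{cor:decay} on smaller and smaller balls. To keep the triple small we have to divide $p$ and $q$ by exponentials at each stage, and by Lemma \ref{lem:shift}(ii) this forces us to move the centre of the ball on which we look at $q$.
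\begin{proof}
By Lemma \ref{lem:shift}(iii) it suffices to show that $p(0)\neq0$. Write $\delta=\delta_0$ and put $r_j:=32^{-j}$. We will construct real affine functions $\ell_j,\ell_j'$ for $j\geqslant0$. Write their linear parts as $\re(\lambda_j\cdot z)$ and $\re(\lambda_j'\cdot z)$, where $\lambda_j=(\alpha_j,\beta_j)$ and $\lambda'_j=(\alpha'_j,\beta'_j)$, and put $y_j:=(\beta_j,-\alpha'_j)$. They will satisfy the following, for constants $A,A_0$ depending only on $n$.
\begin{itemize}
\item[$(a_j)$] For all $r\geqslant r_j$, both $\av_{B_r}|u_p-\ell_j|$ and $\av_{B(y_j,r)}|u_q-\ell'_j|$ are at most $A\delta r^2$.
\item[$(b_j)$] $\Delta u_p(B_{r_j})+\Delta u_q(B(y_j,r_j))\leqslant A_0\delta r_j^{d+1}$.
\item[$(c_j)$] $|y_j-y_{j-1}|\leqslant r_j$, if $j\geqslant1$.
\end{itemize}
This will prove the Theorem: the bounds $(b_j)$ give $\mu_p(B_{r_j})=O(r_j^{d+1})$, which by Lemma \ref{lem:standard}(iv) is impossible if $p(0)=0$.

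Take $\ell_0=\ell_0'=0$. Then $(a_0)$ holds for any $A\geqslant1$, and we fix $A_0$, using Lemma \ref{lem:standard}(i), so that $(b_0)$ holds. Suppose that the construction has been carried out up to the index $j$. Note that $|y_j-y_i|\leqslant r_i/31$ for $i\leqslant j$; in particular $|y_j|\leqslant1/31$.

\emph{Step 1: New affine functions.} We claim that
\begin{equation}\label{eq:allscales}
\Delta u_p(B_r)+\Delta u_q(B(y_j,r))\leqslant C\delta r^{d+1}\qquad\text{for }r_{j+1}\leqslant r\leqslant1,
\end{equation}
with $C$ independent of $j$ and of $A$. For $r>1/2$ use Lemma \ref{lem:standard}(i). For $r\leqslant1/2$ let $i\leqslant j$ be the largest index with $r\leqslant r_i/2$. Then $B(y_j,r)\subseteq B(y_i,r_i)$ and $r_i\leqslant64r$, so \eqref{eq:allscales} follows from $(b_i)$.

By Lemma \ref{lem:affine} there are affine functions $\ell_{j+1},\ell'_{j+1}$ such that
\begin{equation}\label{eq:newaffine}
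\av_{B_r}|u_p-\ell_{j+1}|\leqslant C_1\delta r^2,\qquad\av_{B(y_j,r)}|u_q-\ell'_{j+1}|\leqslant C_1\delta r^2
\end{equation}
for all $r\geqslant r_{j+1}$. Here $C_1$ is independent of $j$ and of $A$, so we may fix $A:=\max(1,2^{d+2}C_1)$.

\emph{Step 2: Proof of $(c_{j+1})$ and $(a_{j+1})$.} Comparing \eqref{eq:newaffine} with $(a_j)$ at $r=r_j$ gives $|\lambda_{j+1}-\lambda_j|+|\lambda'_{j+1}-\lambda'_j|\leqslant C_2A\delta r_j$. We require that $C_2A\delta\leqslant1/32$, and then $(c_{j+1})$ holds. It follows that $B(y_{j+1},r)\subseteq B(y_j,2r)$ for $r\geqslant r_{j+1}$, so \eqref{eq:newaffine} implies $(a_{j+1})$.

\emph{Step 3: Proof of $(b_{j+1})$.} Form $\tilde p,\tilde q$ as in Lemma \ref{lem:shift}(ii), using $\lambda_j,\lambda_j'$, and put
\[
p_j(z):=e^{-\ell_j(0)/h}\,\tilde p(r_jz),\qquad q_j(z):=e^{-\ell'_j(y_j)/h}\,\tilde q(r_jz),\qquad h_j:=h/r_j^2.
\]
Then
\begin{align*}
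h_j\log|p_j(z)|&=r_j^{-2}(u_p-\ell_j)(r_jz),\\
h_j\log|q_j(z)|&=r_j^{-2}(u_q-\ell'_j)(y_j+r_jz).
\end{align*}
So $(a_j)$ says that $(p_j,q_j,h_j)$ is $A\delta$-small. By Lemma \ref{lem:shift}(ii) and (iii), $(p_j\mathbin{\#_{h_j}}q_j)(z)$ is a nowhere vanishing multiple of $(p\hp q)((0,-\alpha_j')+r_jz)$. Since $|\alpha_j'|\leqslant|y_j|<1$, it has no zeros in $B_1$.

Our last requirement on $\delta$ is that $A\delta\leqslant\delta(\eta)$ for $\eta:=32^{-d-1}$. Corollary \ref{cor:decay} then gives
\[
\Delta u_p(B_{r_j/16})+\Delta u_q(B(y_j,r_j/16))\leqslant\eta\,A_0\delta r_j^{d+1}=A_0\delta r_{j+1}^{d+1}.
\]
As $B(y_{j+1},r_{j+1})\subseteq B(y_j,r_j/16)$, this proves $(b_{j+1})$.
\end{proof}

\section{Operators of infinite order}\label{sec:operators}
\subsection{Symbols}\label{subsec:symbols}
Let $X\subseteq\CC^n$ be open. The sheaf of rings $\ER_X$ on $T^*X$ is $\mu_\Delta(\OO^{(0,n)}_{X\times X})[n]$, the microlocalization along the diagonal of the holomorphic kernels \cite[\S11.4]{KS90}. Its restriction to the zero section is $\Dinf_X$. Off the zero section we use it through its symbol calculus. We fix $z^*=(x_0,\xi_0)$ with $\xi_0\neq0$.

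\begin{defn}
A \emph{symbol at $z^*$} is a holomorphic function $p$ on a set $V\cap\{|\xi|>R\}$, where $V$ is an open $\RR_{>0}$-conic neighbourhood of $z^*$, such that $|p|\leqslant C_\varepsilon e^{\varepsilon|\xi|}$ for every $\varepsilon>0$. We allow ourselves to shrink $V$ and increase $R$. A symbol is \emph{null} if it is $O(e^{-a|\xi|})$ for some $a>0$.
\end{defn}

Parts (i) and (ii) below are the symbol theory of Kataoka and Aoki \cite{Ao84,Ao83}; for its compatibility with the cohomological definition see \cite{AHY}. Part (iii) is Aoki's invertibility theorem \cite{Ao86}.

\begin{thm}\label{thm:symbols}
\begin{enumerate}[(i)]
\item The stalk $\ER_{X,z^*}$ is isomorphic, as a vector space, to the space of symbols at $z^*$ modulo null symbols. The ring homomorphism $\Dinf_{X,x_0}\to\ER_{X,z^*}$ sends an operator to the class of its total symbol.
\item Let $p,q,s$ be symbols of $P,Q,PQ$. There are $V$, $R$ and $0<\vartheta<1$ such that for every $\varepsilon>0$ there is $C_\varepsilon$ with
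\begin{equation}\label{eq:leibniz}
\Big|s-\sum_{|\alpha|<N}\frac1{\alpha!}\,\partial_\xi^\alpha p\ \partial_x^\alpha q\Big|\leqslant C_\varepsilon\vartheta^Ne^{\varepsilon|\xi|}
\end{equation}
on $V\cap\{|\xi|\geqslant NR\}$, for all $N\geqslant1$.
\item If $p$ is a symbol of $P$ and $1/p$ is a symbol at $z^*$, then $P$ is invertible in $\ER_{X,z^*}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:regular}
Let $X$ be connected and let $0\neq P\in\Dinf_X(X)$ have total symbol $p$. Then:
\begin{enumerate}[(i)]
\item $h\log|p(x,\xi/h)|\to0$ in $L^1_{\mathrm{loc}}(X\times\CC^n)$ as $h\to0^+$.
\item $1/p$ is a symbol at $z^*$ if and only if $z^*\notin\Char(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Choose $(x_1,\xi_1)$ with $p(x_1,\xi_1)\neq0$. The value of our function at $(x_1,h\xi_1)$ tends to $0$, so Lemma \ref{lem:standard}(iii) applies.

(ii): By \eqref{eq:char}, $z^*\notin\Char(P)$ means that $p$ has no zeros on some set $V\cap\{|\xi|>R\}$. This is clearly necessary. If it holds, the functions in (i) are harmonic on a fixed neighbourhood of $z^*$ for small $h$. So they tend to $0$ uniformly near $z^*$, which is the required bound for $1/p$.
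\end{proof}

\subsection{Reduction to polynomials}\label{subsec:reduction}
Let $p,q,s,V$ be as in Theorem \ref{thm:symbols}(ii). Choose $\sigma>0$ such that $B(z^*,17\sigma)$ is relatively compact in $V\cap\{\xi\neq0\}$, and put
\begin{equation}
p_h(x,\xi):=p\Big(x_0+\sigma x,\ \frac{\xi_0+\sigma\xi}{\sigma^2h}\Big).
\end{equation}
Define $q_h$ and $s_h$ in the same way. For small $h$ these functions are holomorphic on $B_{17}$, and bounded there by $e^{o(1)/h}$. This substitution turns the sum in \eqref{eq:leibniz} into
\begin{equation}
L_N(p_h,q_h):=\sum_{|\alpha|<N}\frac{h^{|\alpha|}}{\alpha!}\,\partial_\xi^\alpha p_h\ \partial_x^\alpha q_h.
\end{equation}
Given $\gamma>0$, put $N:=\lceil\gamma/h\rceil$, and let $\hat p_h,\hat q_h$ be the Taylor polynomials of degree $<N$ of $p_h,q_h$ at $0$.

\begin{lem}\label{lem:poly}
For each sufficiently small $\gamma>0$ there is $a>0$ such that the following hold for all small $h$.
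\begin{enumerate}[(i)]
\item On $B_8$ one has $|p_h-\hat p_h|\leqslant e^{-a/h}$ and $|q_h-\hat q_h|\leqslant e^{-a/h}$.
\item On $B_4$ one has $|s_h-\hat p_h\hp\hat q_h|\leqslant e^{-a/h}$ and $|\hat p_h\hp\hat q_h|\leqslant2^n\sup_{B_8}|\hat p_h|\,\sup_{B_8}|\hat q_h|$.
\item Suppose that $\liminf h\log\sup_{B_8}|p_h|\geqslant0$ along a sequence $h\to0$. Along this sequence, $h\log|\hat p_h|\to0$ in $L^1_{\mathrm{loc}}(B_{16})$, and eventually
\[
\big[\,h\log|\hat p_h(y+\cdot)|\,\big]\leqslant\gamma\qquad\text{for all }y\in B_1.
\]
The same holds with $q$ in place of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): Put $M:=\sup_{B_{16}}|p_h|\leqslant e^{o(1)/h}$. The homogeneous part of degree $j$ of $p_h$ is bounded by $M(|z|/16)^j$. Hence $|p_h-\hat p_h|\leqslant2^{1-N}M$ on $B_8$.

(ii): Let $F_1,F_2$ be holomorphic and bounded by $1$ on $B_8$, and suppose that $nhN\leqslant8$. Cauchy's estimates on polydiscs of radius $4/\sqrt n$ show that, on $B_4$ and for $|\alpha|<N$,
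\[
\frac{h^{|\alpha|}}{\alpha!}\,|\partial_\xi^\alpha F_1\ \partial_x^\alpha F_2|\leqslant\alpha!\Big(\frac{nh}{16}\Big)^{|\alpha|}\leqslant\Big(\frac{nhN}{16}\Big)^{|\alpha|}\leqslant2^{-|\alpha|}.
\]
So $L_N$ is a bilinear map $H^\infty(B_8)\times H^\infty(B_8)\to H^\infty(B_4)$ of norm at most $2^n$. For reasons of degree, $\hat p_h\hp\hat q_h=L_N(\hat p_h,\hat q_h)$. This gives the second inequality, and by (i) it shows that $\hat p_h\hp\hat q_h-L_N(p_h,q_h)$ is exponentially small. On the image of $B_{17}$ the original covector has size comparable to $1/h$. So for small $\gamma$ the estimate \eqref{eq:leibniz} applies, and gives $|s_h-L_N(p_h,q_h)|\leqslant\vartheta^Ne^{o(1)/h}$.

(iii): The bound on the homogeneous parts gives $|\hat p_h(z)|\leqslant NM\max(1,|z|/16)^N$, so that
\begin{equation}\label{eq:globalbound}
h\log|\hat p_h(z)|\leqslant o(1)+2\gamma\log^+(|z|/16)\qquad\text{on }\CC^{2n}.
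\end{equation}
By (i) the hypothesis also holds for $\hat p_h$. The convergence now follows from Lemma \ref{lem:standard}(iii). Put $u:=h\log|\hat p_h(y+\cdot)|$ and let $r\geqslant1$. By subharmonicity $\av_{B_r}u\geqslant\av_{B_1}u=o(1)$, uniformly in $y\in B_1$. Together with \eqref{eq:globalbound} this gives
\[
\av_{B_r}|u|=2\av_{B_r}u^+-\av_{B_r}u\leqslant o(1)+4\gamma\log r.
\]
Since $4r^{-2}\log r\leqslant2/e<1$, we have $[u]\leqslant\gamma$ for small $h$.
\end{proof}

\subsection{The converse to Aoki's theorem}\label{subsec:converse}
\begin{thm}\label{thm:converse}
Let $z^*\in T^*X$ lie off the zero section, and let $P\in\ER_{X,z^*}$ have symbol $p$. The following are equivalent.
\begin{enumerate}[(i)]
\item $P$ is invertible in $\ER_{X,z^*}$.
\item $P$ has a left inverse or a right inverse in $\ER_{X,z^*}$.
\item $1/p$ is a symbol at $z^*$.
\end{enumerate}
\end{thm}
\begin{proof}
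(iii) $\implies$ (i) is Theorem \ref{thm:symbols}(iii), and (i) $\implies$ (ii) is trivial. For the remaining implication we suppose that $PQ=1$, and we show that $1/p$ and $1/q$ are both symbols. Use Lemma \ref{lem:poly} with $s=1$ and with $\gamma$ at most the constant $\delta_0$ of Theorem \ref{thm:core}.

By Lemma \ref{lem:poly}(ii), $\hat p_h\hp\hat q_h\to1$ uniformly on $B_4$, and so
\[
\sup_{B_8}|\hat p_h|\ \sup_{B_8}|\hat q_h|\geqslant2^{-n-1}
\]
for small $h$. Both suprema are at most $e^{o(1)/h}$, so both are at least $e^{-o(1)/h}$. By Lemma \ref{lem:poly}(i), the hypothesis of Lemma \ref{lem:poly}(iii) therefore holds for $p$ and $q$ along every sequence $h\to0$.

Thus, for small $h$ and all $y\in B_1$, the triple $(\hat p_h(y+\cdot),\hat q_h(y+\cdot),h)$ is $\delta_0$-small, and its Leibniz product has no zeros in $B_2$. By Theorem \ref{thm:core}, $\hat p_h$ and $\hat q_h$ have no zeros in $B_1$. So $h\log|\hat p_h|$ is harmonic on $B_1$. It tends to $0$ in $L^1(B_1)$, and hence uniformly on $\overline B_{1/2}$. By Lemma \ref{lem:poly}(i) it follows that
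\[
h\log|p_h|\longrightarrow0\qquad\text{uniformly on }\overline B_{1/2}.
\]
This says that $1/p$ is a symbol on the cone generated by $B(z^*,\sigma/2)$. The same reasoning applies to $q$.
\end{proof}

\subsection{Zero divisors}\label{subsec:domain}
\begin{thm}\label{thm:domain}
\begin{enumerate}[(i)]
\item Let $z^*=(x_0,\xi_0)$ with $\xi_0\neq0$. If $P\in\Dinf_{X,x_0}$ and $Q\in\ER_{X,z^*}$ are nonzero, then $PQ\neq0$ and $QP\neq0$.
\item For every connected complex manifold $X$, the ring $\Dinf_X(X)$ and the stalks of $\Dinf_X$ have no zero divisors.
\end{enumerate}
\end{thm}
\begin{proof}
(i): Suppose that $PQ=0$; the other order is treated in the same way. Use Lemma \ref{lem:poly} with $s=0$, and with $\gamma$ at most the constant $\delta$ given by Proposition \ref{prop:match} for $\kappa=1/2$. Since $q$ is not null, there is a sequence $h\to0$ along which $\liminf h\log\sup_{B_8}|q_h|\geqslant0$. By Lemma \ref{lem:regular}(i), the same holds for $p$ along every sequence. So along our sequence $(\hat p_h,\hat q_h,h)$ is eventually $\delta$-small. Moreover $u_{\hat p_h}$ and $u_{\hat q_h}$ tend to $0$ in $L^1(B_2)$, and by Lemma \ref{lem:standard}(i) their gradients tend to $0$ in $L^1(B_1)$.

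Fix $0<\tau<\min(1,a/3)$. Let $E_1\subseteq B_1$ be the set where $|u_{\hat p_h}|\leqslant\tau$ and $|\lambda_{\hat p_h}|\leqslant\tau$, and define $E_2$ likewise using $\hat q_h$. Then $|E_i|\to|B_1|$. Proposition \ref{prop:match} with $D=B_1$ gives a point $z\in B_2$ at which
\[
|(\hat p_h\hp\hat q_h)(z)|\geqslant\tfrac12e^{-(2\tau+\tau^2)/h}\geqslant\tfrac12e^{-3\tau/h}.
\]
For small $h$ this contradicts Lemma \ref{lem:poly}(ii).

(ii): Taking $Q=1$ in (i) shows that $\Dinf_{X,x_0}\to\ER_{X,z^*}$ is injective, and then (i) gives the claim for the stalks. By analytic continuation, $\Dinf_X(X)$ embeds in each stalk.
\end{proof}

\subsection{The characteristic variety}\label{subsec:char}
\begin{lem}\label{lem:finite}
Let $X\subseteq\CC^n$ be open and connected and let $P\in\Dinf_X(X)$. Suppose that $\Char(P)$ does not meet the punctured complex line $\{x_0\}\times\CC^\times\xi_0$, for some $x_0\in X$ and $\xi_0\neq0$. Then $P$ has finite order.
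\end{lem}
\begin{proof}
By compactness of the circle, there are $R>0$ and a connected neighbourhood $W$ of $(x_0,\xi_0)$ such that $p(x,t\xi)\neq0$ whenever $(x,\xi)\in W$, $t\in\CC$ and $|t|\geqslant R$. By the argument principle, the number $m$ of zeros of $t\mapsto p(x,t\xi)$ is constant on $W$. An entire function of exponential type zero with $m$ zeros is a polynomial of degree $m$, by Hadamard's theorem. So the parts of $p$ which are homogeneous of degree $>m$ in $\xi$ vanish on $W$, and hence everywhere.
\end{proof}

\begin{thm}\label{thm:char}
Let $X$ be a complex manifold and let $P,Q\in\Dinf_X(X)$. Over every coordinate chart one has:
\begin{enumerate}[(i)]
\item $\MS(\Sol P)=\Ch(P)=\Char(P)$.
\item $\Char(PQ)=\Char(P)\cup\Char(Q)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $X\subseteq\CC^n$ is connected and that $P,Q\neq0$.

(i): Off the zero section, the first equality is Proposition \ref{prop:KS}. The second is Theorem \ref{thm:converse} together with Lemma \ref{lem:regular}(ii).

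If $P$ is a nowhere vanishing function near $x_0$, then $(x_0,0)$ lies in none of the three sets. We show that this is the only way in which $(x_0,0)$ can lie outside one of them. If $(x_0,0)\notin\Char(P)$, then $p(x,\cdot)$ has no zeros for $x$ near $x_0$. Being of exponential type zero, it is a nonzero constant, as required. If $(x_0,0)$ lies outside $\Ch(P)$ or outside $\MS(\Sol P)$, then $\Sol P$ vanishes near $x_0$. By the case already proved and Lemma \ref{lem:finite}, $P$ has finite order. An operator of positive finite order has nonzero local solutions at a generic point, by the Cauchy--Kovalevskaya theorem. So $P$ is a function, and it does not vanish at $x_0$ because it acts surjectively on $\OO_{X,x_0}$.

(ii): In every stalk of $\ER_X$ an element with a one-sided inverse is invertible. This is Theorem \ref{thm:converse} off the zero section, and it follows from Theorem \ref{thm:domain}(ii) on the zero section. Hence $\Ch(PQ)=\Ch(P)\cup\Ch(Q)$, and we apply (i).
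\end{proof}

\begin{rmk}\label{rmk:sharp}
\begin{enumerate}[(i)]
\item Theorems \ref{thm:converse} and \ref{thm:char} concern scalar operators, and they do not extend to matrices by taking the determinant of the total symbol. For $n=1$ the matrix
\[
\begin{pmatrix}1&\partial\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-x&1\end{pmatrix}=\begin{pmatrix}-x\partial&\partial\\-x&1\end{pmatrix}
\]
is invertible, but that determinant is identically zero.
\item They also fail for non-local operators. The operator $f\mapsto f+f(0)$ on $\OO(\CC)$ has inverse $f\mapsto f-f(0)/2$. Its symbol $1+e^{-x\xi}$ is of exponential type in $\xi$, and has infinitely many zeros for each $x\neq0$.
\end{enumerate}
\end{rmk}

\subsection{A relation to work of Sato--Kashiwara--Kawai}\label{subsec:SKK}
Sato--Kashiwara--Kawai \cite{SKK83,SKK84} characterize theta zero-values by \emph{systems} of equations of infinite order whose solution complexes are $\RR$-constructible; see also \cite{Kap}. Theorem \ref{thm:char} shows that a single scalar equation of infinite order never has this property.

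\begin{cor}
Let $X$ be a connected complex manifold and let $P,Q\in\Dinf_X(X)$ be nonzero.
\begin{enumerate}[(i)]
\item $P$ has finite order if and only if $\MS(\Sol P)$ misses some punctured complex line through the origin of a cotangent space.
\item If $\Sol P$ has locally constant cohomology sheaves on a nonempty open set, then $P$ has finite order. In particular this holds if $\Sol P$ is $\RR$-constructible.
\item If $PQ$ has finite order, then so do $P$ and $Q$.
\item The group of units of $\Dinf_X(X)$ is $\OO_X(X)^\times$.
\end{enumerate}
\end{cor}
\begin{proof}
By analytic continuation, an operator of order at most $m$ on one chart has order at most $m$ on $X$. So we may work in a chart.

(i): If $P$ has finite order, then $\Char(P)$ misses any punctured line on which the principal symbol is nonzero. Now use Theorem \ref{thm:char}(i), and Lemma \ref{lem:finite} for the converse.

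(ii): Over that open set the microsupport lies in the zero section, so (i) applies.

(iii): We have $PQ\neq0$ by Theorem \ref{thm:domain}, so $\Char(PQ)$ misses a punctured line. By Theorem \ref{thm:char}(ii) so do $\Char(P)$ and $\Char(Q)$, and Lemma \ref{lem:finite} applies.

(iv): If $PQ=1$, then $P$ and $Q$ have finite order by (iii), and their orders add up to zero.
\end{proof}

\appendix
\section{Microsupport and invertibility}\label{app}
The argument of this appendix is the one by which Kashiwara--Schapira identify the microsupport of a solution complex with the characteristic variety; see \cite[Chapter 10]{KS85} and \cite[Chapter XI]{KS90}. It is not new. I write it out so that the reader can check that it never uses finiteness of the order.

We use the following criterion \cite[Proposition 5.1.1]{KS90}. Let $F$ be a bounded complex of sheaves on an open set $X\subseteq\CC^n$, and let $\xi_0\neq0$. Then $(x_0,\xi_0)\notin\MS(F)$ if and only if there are a closed convex proper cone $\Lambda$ with $\Lambda\setminus\{0\}\subseteq\{v:\re(\xi_0\cdot v)<0\}$, a half-space $H=\{x:\re(\xi_0\cdot(x-x_0))\geqslant-\varepsilon\}$ with $\varepsilon>0$, and a neighbourhood $U$ of $x_0$, such that $H\cap(U+\Lambda)\subseteq X$ and
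\begin{equation}\label{eq:criterion}
R\Gamma(H\cap(x+\Lambda);F)\xrightarrow{\ \sim\ }R\Gamma(\partial H\cap(x+\Lambda);F)\qquad\text{for all }x\in U.
\end{equation}

\begin{prop}\label{prop:KS}
Let $X\subseteq\CC^n$ be open, let $P\in\Dinf_X(X)$, and let $z^*=(x_0,\xi_0)$ with $\xi_0\neq0$. Then $P$ is invertible in $\ER_{X,z^*}$ if and only if $z^*\notin\MS(\Sol P)$.
\end{prop}
\begin{proof}
Put $F:=\Sol P$. Suppose that $P$ is invertible at $z^*$, and hence near $z^*$. The action of $\Dinf_X$ on the sheaves $H^j\mu hom(F,\OO_X)$ extends to $\ER_X$ \cite[\S11.4]{KS90}. So $P$ acts bijectively on them near $z^*$, and $\mu hom(F,F)$ vanishes there. Its support is $\MS(F)$ \cite[Corollary 6.1.3]{KS90}, so $z^*\notin\MS(F)$.

Conversely, suppose that $z^*\notin\MS(F)$, and choose $\Lambda,H,U$ as above. Let $\widetilde F:=[\OO_{X\times\CC^n}\xrightarrow{P}\OO_{X\times\CC^n}]$, where $P$ acts in the first variable.

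\emph{Step 1: Adding a parameter.} Fix $x\in U$. The two sets in \eqref{eq:criterion} are compact and convex, so $\OO_X$ has no higher cohomology on them. Hence \eqref{eq:criterion} says that the total complex $C^\bullet$ formed from $P$ and the restriction map, on germs of holomorphic functions along these sets, is exact. Write $C^i=\bigcup_jC^i_j$, where $C^i_j$ is the Banach space of those elements which are holomorphic and bounded on the $1/j$-neighbourhoods, $j\gg0$. The differential $\mathrm d$ is bounded from $C^i_j$ to $C^{i+1}_{j+1}$, so the cocycles form a closed subspace $Z^i_j\subseteq C^i_j$.

By exactness, $Z^i_j$ is the union over $l$ of the images of the Banach spaces $\{(e,f)\in C^{i-1}_l\times Z^i_j:\mathrm de=f\}$. By Baire's theorem and the open mapping theorem, there are $l$ and $M$ such that every $f\in Z^i_j$ is $\mathrm de$ for some $e\in C_l^{i-1}$ with $\|e\|\leqslant M\|f\|$. Applying this to Taylor coefficients shows that the complex stays exact when its terms depend holomorphically on a parameter near a point $y\in\CC^n$. This is \eqref{eq:criterion} for $\widetilde F$, with the cone $\Lambda\times\{0\}$ and the half-space $H\times\CC^n$. Therefore $(x_0,x_0;\xi_0,0)\notin\MS(\widetilde F)$.

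\emph{Step 2: Microlocalizing.} The complex $\widetilde F$ is invariant under dilations of the second factor about $x_0$, and its microsupport is closed. It follows that $(x_0,x_0;\xi_0,\eta)\notin\MS(\widetilde F)$ for every $\eta$, and in particular for $\eta=-\xi_0$. The support of $\mu_\Delta\widetilde F$ is contained in $\MS(\widetilde F)$ \cite[Corollary 5.4.10]{KS90}. So left multiplication by $P$ is bijective on $\ER_{X,z^*}$. Choose $Q$ with $PQ=1$. Then $P(QP-1)=0$, so $QP=1$.
\end{proof}

\end{document}
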